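\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\half}[1]{\lfloor #1/2\rfloor}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\type}{type}

\begin{document}

\title{The minimum number of faces of the Minkowski sum\\ of convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a Lower Bound Theorem and a Generalized Lower Bound Theorem for the
Minkowski sum of $r$ convex $d$-polytopes in relatively general position, for
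all $d\ge2$ and $r\ge1$. Such a sum has at least
$\binom{r-1+k}{k}\big[\binom{d+r}{d-k}-\binom{r-1}{d-k}\big]$ faces of
dimension $k$, plus one for every $k$-face that a summand has in excess of a
simplex. The bound is attained for all $k$ at once, with any prescribed numbers
of vertices. For simplicial summands we determine \emph{all} linear
inequalities satisfied by the face numbers of the sum and of its subsums: they
express the non-negativity of certain mixed $g$-numbers, which we read off from
the Cayley polytope. We also determine the maximum number of $k$-faces of a
Minkowski sum in terms of the numbers of facets of the summands, up to a factor
that depends only on $d$.

\bigskip\noindent
\textit{Key words:} discrete geometry, combinatorial complexity, Minkowski sum,
convex polytopes, Cayley trick, lower bound theorem, $g$-vector, tight bounds

\medskip\noindent
\textit{2020 MSC:} 52B05, 52B11, 52C45, 13D02
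\end{abstract}

\section{Introduction}

We consider the Minkowski sum
$P_1+\dots+P_r=\{p_1+\dots+p_r\mid p_i\in P_i\}$ of any number of
$d$-dimensional convex polytopes in $\R^d$. We ask how few faces it can have
and, more generally, which linear inequalities its face numbers obey.

The normal fan of the sum is the overlay of the normal fans of the summands.
Its size governs the cost of computing the sum, and it is the quantity to be
estimated in applications to motion planning, sparse polynomial systems and
piecewise linear neural networks. Upper bounds describe the worst input. Lower
bounds for sums in general position describe a cost that almost every input
incurs.

For a single simplicial polytope there are three classical results of this
kind. The Upper Bound Theorem \cite{McM70} gives the maximum number of
$k$-faces, the Lower Bound Theorem \cite{Bar73} gives the minimum, and the
inequalities of the Generalized Lower Bound Theorem \cite{MW71,Sta80} imply
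every linear inequality among the face numbers. The first of these has been
extended to Minkowski sums. Here we extend the other two.

\paragraph{Preliminaries.}
We follow the terminology of \cite{Zie95}. Throughout, $d\ge2$, and
$P_1,\dots,P_r$ are $d$-polytopes in $\R^d$. We write $[r]=\{1,\dots,r\}$,
$P_S=\sum_{i\in S}P_i$ and $P=P_{[r]}$. Faces are non-empty, and $f_k$ is the
number of $k$-faces. For $y\in\R^d$, let $F_i(y)$ be the face of $P_i$ on which
$\ip{y}{\cdot}$ is maximal. The corresponding face of $P$ is $\sum_iF_i(y)$,
and it determines its summands $F_i(y)$.

The polytopes are \emph{in (relatively) general position} \cite{FW10} if
\[
  \dim\sum_{i=1}^rF_i(y)=\sum_{i=1}^r\dim F_i(y)\qquad\text{for all }y\ne0 .
\]
This property passes to subfamilies. It holds after applying generic linear
maps to the summands, because generic subspaces either are independent or span
$\R^d$. Some such hypothesis is necessary for our purposes: the sum of $r$
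copies of a simplex is a simplex.

The \emph{type} of a proper face $F=\sum_iF_i$ of $P$ is
$\type(F)=(\dim F_1,\dots,\dim F_r)\in\N^r$, and $f_\kappa$ is the number of
faces of type $\kappa$. We order $\N^r$ componentwise, put
$|\kappa|=\sum_i\kappa_i$, and denote by $\one_S$ the indicator vector of $S$,
with $\one_i=\one_{\{i\}}$. In general position, the $k$-faces are the faces
whose type satisfies $|\kappa|=k$. Homology has real coefficients.

\paragraph{Previous work.}
Fukuda and Weibel \cite{FW07} found the maximum face numbers of the sum of two
$3$-polytopes, and Weibel \cite{Wei12} found the maximum number of vertices of
the sum of $r\ge d$ polytopes. The maximum of every $f_k$, for given numbers of
vertices, was determined by Karavelas and Tzanaki \cite{KT12} for two summands,
and by Karavelas, Konaxis and Tzanaki \cite{KKT12} for three. The latter paper
is our starting point. We take from it the idea of treating the Cayley
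polytopes of all subfamilies together, with their faces sorted by the summands
they meet. Adiprasito and Sanyal \cite{AS16} proved the Upper Bound Theorem for
any number of summands; see also \cite{KT16}.

In \cite{KKT12} it is also asked what the maximum is in terms of the numbers
$m_i$ of facets, for $d\ge4$. For $d=3$, Fogel, Halperin and Weibel
\cite{FHW09} proved the tight bound
\begin{equation}\label{eq:FHW}
  f_2(P)\le\sum_{i<j}(2m_i-5)(2m_j-5)+\sum_im_i+\binom r2 .
\end{equation}

Much less is known in the other direction. Fukuda and Weibel \cite{FW10} found a
linear equation for the face numbers of sums in general position. The strongest
lower bound that we know of is due to Adiprasito \cite{Adi17} (see also
\cite{MRZ22}), who obtained it by Lefschetz-type arguments. It states that a
sum in general position has at least as many vertices as a generic zonotope
with $r$ generators, namely $2\sum_{j<d}\binom{r-1}{j}$. That result allows
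summands of any positive dimension. For $d$-dimensional summands we show that
the true minimum is $\binom{d+r}{d}-\binom{r-1}{d}$. If $r\le d$, this is
$\binom{d+r}{r}$ instead of $2^r$.

\paragraph{Overview.}
For $0\le k\le d-1$ define
\[
  \nu_k(d,r)=\binom{d+r}{d-k}-\binom{r-1}{d-k},\qquad
  \mu_k(d,r)=\binom{r-1+k}{k}\,\nu_k(d,r).
\]
Our first main result (Theorems \ref{thm:lbt} and \ref{thm:min}) concerns
arbitrary $d$-polytopes in general position. Every type $\kappa$ with
$|\kappa|=k$ occurs at least $\nu_k(d,r)$ times, and
\[
  f_k(P_1+\dots+P_r)\ \ge\ \mu_k(d,r)
  +\sum_{i=1}^r\Big[f_k(P_i)-\binom{d+1}{k+1}\Big].
\]
For any $n_1,\dots,n_r\ge d+1$ there are summands with these numbers of
vertices for which equality holds for all $k$.

Our second main result (Theorems \ref{thm:glbt} and \ref{thm:cone}) concerns
simplicial $d$-polytopes in general position. There are unique integers
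$\gamma_{U,j}$, indexed by $\emptyset\ne U\subseteq[r]$ and
$|U|\le j\le(d+|U|-1)/2$, such that for all $k$ and all non-empty $S$,
\begin{equation}\label{eq:main}
  f_k(P_S)=\mu_k(d,|S|)+\sum_{\emptyset\ne U\subseteq S}\ \sum_j
  \gamma_{U,j}\Big[\binom{d+|U|-j}{d-k}-\binom{j}{d-k}\Big].
\end{equation}
These \emph{mixed $g$-numbers} are non-negative, and the closed convex hull of
the vectors $(\gamma_{U,j})$ that occur is the entire non-negative orthant. For
$r=1$ they are the usual $g$-numbers.

In Section \ref{sec:betti} we write $f_\kappa$ in terms of the Betti numbers of
certain subcomplexes of the normal fan. In Section \ref{sec:lb} we bound these
Betti numbers from below with Stokes' theorem, which gives the first result. In
Section \ref{sec:cayley} we use the Cayley trick to derive \eqref{eq:main}. In
Section \ref{sec:nonneg} we show that $\gamma_{U,j}$ counts generators of a
free module. Section \ref{sec:tight} contains the constructions showing that
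both results are best possible. In Section \ref{sec:facets} we extend
\eqref{eq:FHW} to all $d$ and $k$, and we answer the question of \cite{KKT12}
up to a factor depending on $d$. We do not obtain the exact maximum. This and
other open problems are listed in Section \ref{sec:concl}.

\section{Face types and Betti numbers}\label{sec:betti}

In this section and the next, $P_1,\dots,P_r$ are arbitrary $d$-polytopes in
general position. Let $N(F)$ be the normal cone of a face $F$ of $P$. The cones
of the proper faces cut the unit sphere $\Sph$ into cells, and the cell of $F$
has dimension $d-1-\dim F$. For $\kappa\in\N^r$ let
\[
  X_\kappa=\{y\in\Sph\mid\dim F_i(y)\ge\kappa_i\text{ for all }i\},\qquad
  \beta_\kappa=(-1)^{d-1-|\kappa|}\,\tilde\chi(X_\kappa),
\]
where $\tilde\chi$ is the reduced Euler characteristic. The set $X_\kappa$ is
the subcomplex formed by the cells of the faces of type at least $\kappa$, so
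$\dim X_\kappa\le d-1-|\kappa|$. If $|\kappa|\ge d$, then $X_\kappa$ is empty
and $\beta_\kappa=(-1)^{|\kappa|-d}$. We define the \emph{excess}
\[
  \varepsilon_\kappa=\beta_\kappa-\binom{d}{|\kappa|}\quad\text{if }|\kappa|\le d-1,
  \qquad\varepsilon_\kappa=0\quad\text{otherwise}.
\]
Note that $X_0=\Sph$ and $\varepsilon_0=0$.

\begin{lemma}\label{lem:types}
If $|\kappa|=k\le d-1$, then
$f_\kappa=\nu_k(d,r)+\sum_{S\subseteq[r]}\varepsilon_{\kappa+\one_S}$.
\end{lemma}

\begin{proof}
For a proper face $F$, the sum of $(-1)^{|S|}$ over all $S$ with
$\type(F)\ge\kappa+\one_S$ is $1$ if $\type(F)=\kappa$, and $0$ otherwise.
Since also $\sum_S(-1)^{|S|}=0$, we get
$\sum_S(-1)^{|S|}\tilde\chi(X_{\kappa+\one_S})=(-1)^{d-1-k}f_\kappa$. That is,
$f_\kappa=\sum_S\beta_{\kappa+\one_S}$. Therefore
\[
  f_\kappa-\sum_S\varepsilon_{\kappa+\one_S}
  =\sum_{s\le d-k}\binom rs\binom{d}{k+s}+\sum_{s>d-k}(-1)^{s-d+k}\binom rs
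  =\binom{d+r}{d-k}-\binom{r-1}{d-k}.\qedhere
\]
\end{proof}

We next show that $\beta_\kappa$ is a Betti number. For $1\le j\le d-1$ let
$b_j(P_i)$ be the dimension of the top reduced homology of the $(j-1)$-skeleton
of $P_i$, and let $b_0(P_i)=1$. Thus $b_1(P_i)=f_0(P_i)-1$ and
$b_j(P_i)\le f_{j-1}(P_i)$.

\begin{lemma}\label{lem:nerve}
If $|\kappa|=k\le d-1$, then $\tilde H_j(X_\kappa)=0$ for $j\ne d-1-k$, and
\[
  \beta_\kappa=\dim\tilde H_{d-1-k}(X_\kappa)\le\prod_{i=1}^rb_{\kappa_i}(P_i).
\]
\end{lemma}

\begin{proof}
The case $k=0$ is clear, so let $k\ge1$. For each $i$ and each face $G$ of
$P_i$ with $\dim G<\kappa_i$, put
\[
  O_{i,G}=\{y\in\R^d\mid\ip yv>\ip yw\text{ for all vertices }v\in G,\
  w\notin G\text{ of }P_i\}.
\]
This is an open convex cone that does not contain $0$. If $F_i(y)=G$ then
$y\in O_{i,G}$, and if $y\in O_{i,G}$ then $F_i(y)\subseteq G$. Hence the union
of these cones consists of the positive multiples of the points of
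$\Sph\setminus X_\kappa$. By the nerve theorem, $\Sph\setminus X_\kappa$ is
homotopy equivalent to their nerve $\mathcal N$.

If $O_{i,G}$ meets $O_{i,G'}$, then one of $G,G'$ contains the other. So
$\mathcal N$ is a subcomplex of the join $\mathcal J$ of the barycentric
subdivisions of the $(\kappa_i-1)$-skeleta of the $P_i$. The join has dimension
$k-1$. Hence $\tilde H_j(\mathcal N)=0$ for $j\ge k$, and
$\tilde H_{k-1}(\mathcal N)$ is a subspace of $\tilde H_{k-1}(\mathcal J)$,
which has dimension $\prod_ib_{\kappa_i}(P_i)$. By Alexander duality,
$\dim\tilde H_j(X_\kappa)=\dim\tilde H_{d-2-j}(\mathcal N)$. Together with
$\dim X_\kappa\le d-1-k$, this proves the lemma.
\end{proof}

For $\kappa\in\{0,1\}^r$, the complex $X_\kappa$ is the link of a tropical
complete intersection. In that setting a vanishing statement of this kind goes
back to Hacking \cite{Hac08}, and a product bound to Bihan \cite{Bih16}.

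\section{Lower bounds}\label{sec:lb}

Our aim is to prove that $\varepsilon_\kappa\ge0$. We do so by embedding the
space of constant $|\kappa|$-forms on $\R^d$ in the top homology of $X_\kappa$.

Orient each face $F$ of $P$ arbitrarily. Orient $N(F)$ so that a positive basis
for $F$, followed by one for $N(F)$, is a positive basis of $\R^d$. If $F$ is a
facet of $G$, then $N(G)$ is a facet of $N(F)$, and the incidence signs satisfy
$[N(F):N(G)]=(-1)^{\dim G}[G:F]$. Here we allow $G=P$, with $N(P)=\{0\}$. For
$|\kappa|=k\le d-1$, the space $\tilde H_{d-1-k}(X_\kappa)$ thus consists of
the combinations $\sum_Fa_FN(F)$, over the faces of type $\kappa$, whose
boundary is zero. Equivalently,
\begin{equation}\label{eq:cycle}
  \sum_{F\subset G,\ \type(F)=\kappa}[G:F]\,a_F=0
  \qquad\text{for every $(k+1)$-face $G$ of $P$}.
\end{equation}
We call such a family $(a_F)$ a \emph{$\kappa$-cycle}.

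\begin{lemma}\label{lem:cycle}
Let $|\kappa|=k\le d-1$, and let $\omega$ be a constant $k$-form on $\R^d$.
Then the numbers $a_F=\int_F\omega$ form a $\kappa$-cycle.
\end{lemma}

\begin{proof}
For $\lambda_1,\dots,\lambda_r>0$, the polytope $\sum_i\lambda_iP_i$ has the
same normal fan as $P$. By general position, a proper face $F=\sum_iF_i$ is
affinely a product of the $F_i$. So passing to $\sum_i\lambda_iF_i$ multiplies
$\int_F\omega$ by $\prod_i\lambda_i^{\dim F_i}$. Stokes' theorem on the face of
$\sum_i\lambda_iP_i$ that corresponds to $G$ gives
\[
  \sum_{F\text{ facet of }G}[G:F]\ \prod_i\lambda_i^{\dim F_i}\int_F\omega=0 .
\]
The coefficient of $\prod_i\lambda_i^{\kappa_i}$ in this polynomial identity is
\eqref{eq:cycle}.
\end{proof}

The next lemma is the key step. It is in the spirit of the tropical Lefschetz
section theorems (cf.\ \cite{AB14}), but we do not use them.

\begin{lemma}\label{lem:span}
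Let $|\kappa|=k\le d-1$. A constant $k$-form $\omega$ that vanishes on every
face of type $\kappa$ is zero.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Choose $i$ with
$\kappa_i\ge1$ and put $\kappa'=\kappa-\one_i$. Translate $P_i$ so that $0$ is
an interior point. Then $\varphi(y)=\max_{p\in P_i}\ip yp$ is positive for
$y\ne0$. In this proof $F$ ranges over the faces of type $\kappa'$. For
$p\in\R^d$, let $\iota_p\omega$ be the contraction of $\omega$ with $p$, and
put $a_F(p)=\int_F\iota_p\omega$. By Lemma \ref{lem:cycle}, $(a_F(p))$ is a
$\kappa'$-cycle for every fixed $p$.

Choose a point $p_F\in F_i$ for each $F$. We claim that $(a_F(p_F))$ is also a
$\kappa'$-cycle. Let $G=\sum_lG_l$ be a $k$-face that has a facet of type
$\kappa'$, and fix $p\in G_i$. It suffices to show that $a_F(p_F-p)=0$ for each
such facet $F$. We have $\type(G)=\kappa'+\one_l$ for some $l$. If $l\ne i$,
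then $F_i=G_i$. So $p_F-p$ is parallel to $F$, and $a_F(p_F-p)=0$ because
$\omega$ is alternating. If $l=i$, then $G$ has type $\kappa$. Both $p_F-p$ and
$F$ are parallel to $G$, on which $\omega$ vanishes, so again
$a_F(p_F-p)=0$. This proves the claim.

Write $p^\flat$ for the $1$-form $\ip{\cdot}{p}$. Up to sign, the Hodge dual of
$\omega$ is a constant $(d-k)$-form $\alpha$ with
$*(\iota_p\omega)=p^\flat\wedge\alpha$ for all $p$. By our choice of
orientations,
\begin{equation}\label{eq:star}
  (p^\flat\wedge\alpha)\big|_{N(F)}=\frac{a_F(p)}{\vol F}\ d\!\vol_{N(F)} .
\end{equation}
On $N(F)$ we have $\varphi=\ip{\cdot}{p_F}$, and
$D_F=N(F)\cap\{\varphi\le1\}$ is a polytope of dimension $d-k+1$. Let $(c_F)$
be a $\kappa'$-cycle, let $\ell$ be an affine function, and put
$\psi=(1-\varphi)\ell$. Stokes' theorem gives
\begin{equation}\label{eq:stokes}
  \sum_Fc_F\int_{D_F}d\psi\wedge\alpha=\sum_Fc_F\int_{\partial D_F}\psi\alpha=0 .
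\end{equation}
Indeed, $\psi$ vanishes where $\varphi=1$, and the integrals over the other
facets of the $D_F$ cancel by \eqref{eq:cycle}.

We apply \eqref{eq:stokes} twice. First take $c_F=a_F(p_F)$ and $\ell=1$. By
\eqref{eq:star},
\[
  \sum_Fa_F(p_F)^2\,\frac{\vol D_F}{\vol F}=0 .
\]
So every $a_F(p_F)$ is zero, which means that $d\varphi\wedge\alpha$ vanishes
on every $N(F)$. Now let $q\in\R^d$ be arbitrary, and take $c_F=a_F(q)$ and
$\ell=\ip{\cdot}{q}$. On $N(F)$ we then have
$d\psi\wedge\alpha=(1-\varphi)\,q^\flat\wedge\alpha$, and hence
\[
  \sum_F\frac{a_F(q)^2}{\vol F}\int_{D_F}(1-\varphi)\,d\!\vol=0 .
\]
Thus $\iota_q\omega$ vanishes on all faces of type $\kappa'$, and
$\iota_q\omega=0$ by induction. Since $q$ was arbitrary and $k\ge1$, we
conclude that $\omega=0$.
\end{proof}

\begin{theorem}\label{thm:lbt}
Let $P_1,\dots,P_r$ be $d$-polytopes in general position in $\R^d$, and let
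$0\le k\le d-1$. Then $f_\kappa\ge\nu_k(d,r)$ for every $\kappa$ with
$|\kappa|=k$, and
\begin{equation}\label{eq:lbt}
  f_k(P_1+\dots+P_r)\ge\mu_k(d,r)+\sum_{i=1}^r\Big[f_k(P_i)-\binom{d+1}{k+1}\Big].
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:nerve}, \ref{lem:cycle} and \ref{lem:span}, we have
$\beta_\kappa\ge\binom d{|\kappa|}$ whenever $|\kappa|\le d-1$. So all excesses
are non-negative, and Lemma \ref{lem:types} gives the first claim. There are
$\binom{r-1+k}{k}$ types with $|\kappa|=k$, so
\begin{equation}\label{eq:total}
  f_k(P)=\mu_k(d,r)+\sum_{|\kappa|=k}\ \sum_{S\subseteq[r]}\varepsilon_{\kappa+\one_S}.
\end{equation}
The set $X_{j\one_i}$ depends only on $P_i$. Lemma \ref{lem:types}, applied to
$P_i$ alone, therefore shows that
$f_k(P_i)-\binom{d+1}{k+1}=\varepsilon_{k\one_i}+\varepsilon_{(k+1)\one_i}$.
For $k\ge1$ these $2r$ excesses are distinct terms of \eqref{eq:total}. For
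$k=0$ the same is true of the $\varepsilon_{\one_i}$, while $\varepsilon_0=0$.
Dropping all other terms gives \eqref{eq:lbt}.
\end{proof}

\section{The Cayley trick and mixed \texorpdfstring{$g$}{g}-vectors}\label{sec:cayley}

Let $e_1,\dots,e_r$ be the standard basis of $\R^r$. For $T\subseteq[r]$, let
$\sigma_T\subset\R^r\times\R^d$ be the cone generated by the sets
$\{e_i\}\times P_i$, $i\in T$. Thus $\sigma_\emptyset=\{0\}$. For
$T\ne\emptyset$, $\sigma_T$ is the cone over the Cayley polytope of
$(P_i)_{i\in T}$, and it has dimension $d+|T|$.

The faces of $\sigma_S$ are the cones generated by the sets
$\{e_i\}\times F_i(y)$, $i\in T$, where $T\subseteq S$ and $y\in\R^d$
(cf.\ \cite{HRS00}). For $y=0$ we get $\sigma_T$. For fixed $T\ne\emptyset$,
the faces with $y\ne0$ correspond bijectively to the proper faces of $P_T$. If
the summands are simplicial and in general position, then a $k$-face of $P_T$
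corresponds to a simplicial cone of dimension $k+|T|$.

The cones $\sigma_T$ themselves need not be simplicial, so we use the toric
$g$-polynomial \cite{Sta87}. It is $1$ for the zero cone. For a pointed cone
$\sigma$ of positive dimension, it is the unique polynomial $g_\sigma$ of
degree less than $\frac12\dim\sigma$ such that
\begin{equation}\label{eq:toric}
  \frac{g_\sigma(t)}{(1-t)^{\dim\sigma}}
  =\sum_{\tau\text{ face of }\sigma}\Big(\frac{t}{1-t}\Big)^{\dim\tau}g_\tau(1/t).
\end{equation}
Simplicial cones have $g_\sigma=1$. For the cone over a simplicial polytope,
the coefficients of $g_\sigma$ are the usual $g$-numbers.

Put $g_T=g_{\sigma_T}$ for $T\ne\emptyset$, and, by convention,
$g_\emptyset=(1-t)^d$. For $S\subseteq[r]$ with $|S|=s$, define
\[
  c_S=\sum_{T\subseteq S}(-1)^{s-|T|}g_T,\qquad
  z_s=\sum_{j=s}^d(-1)^{j-s}\binom djt^j,\qquad
  \gamma_S=c_S-z_s=\sum_j\gamma_{S,j}\,t^j .
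\]
We call $\gamma_S$ the \emph{mixed $g$-polynomial} of $(P_i)_{i\in S}$. We have
$\gamma_\emptyset=0$ and $\gamma_{\{i\}}=g_{\{i\}}-1$. For $s\ge1$, the
polynomial $(-1)^sg_\emptyset-z_s$ has degree at most $\min(d,s-1)$. Hence
\begin{equation}\label{eq:deg}
  \deg\gamma_S\le(d+s-1)/2 .
\end{equation}
For $S\ne\emptyset$ we encode the face numbers in the polynomial
\[
  \Phi_S(t)=\sum_{k=0}^{d-1}\big(f_k(P_S)-\mu_k(d,|S|)\big)\,t^k(1-t)^{d-k},
\]
and we put $\Phi_\emptyset=0$.

\begin{lemma}\label{lem:formula}
Let $P_1,\dots,P_r$ be simplicial and in general position, and let $S$ be
non-empty, with $|S|=s$. Then
\begin{equation}\label{eq:mobius}
  \sum_{T\subseteq S}(-1)^{s-|T|}\Phi_T(t)=\sum_j\gamma_{S,j}\,(t^{j-s}-t^{d-j}),
\end{equation}
and $\gamma_{S,j}=0$ unless $s\le j\le(d+s-1)/2$. The equations \eqref{eq:main}
hold, and they determine the numbers $\gamma_{U,j}$.
\end{lemma}

\begin{proof}
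By the description of the faces of $\sigma_S$, relation \eqref{eq:toric} reads
\[
  \frac{g_S(t)}{(1-t)^{d+s}}=1+\sum_{\emptyset\ne T\subseteq S}
  \bigg[\sum_{k=0}^{d-1}f_k(P_T)\Big(\frac t{1-t}\Big)^{k+|T|}
  +\Big(\frac t{1-t}\Big)^{d+|T|}g_T(1/t)\bigg].
\]
By our convention this also holds for $S=\emptyset$. We apply M\"obius
inversion and multiply by $(1-t)^{d+s}$, to get
\[
  t^s\sum_{k=0}^{d-1}f_k(P_S)\,t^k(1-t)^{d-k}+t^{d+s}g_S(1/t)
  =\sum_{T\subseteq S}(t-1)^{s-|T|}g_T(t).
\]
Now substitute $g_T=\sum_{U\subseteq T}c_U$. The right-hand side becomes
$\sum_{U\subseteq S}t^{s-|U|}c_U(t)$, and so
\[
  \sum_{k=0}^{d-1}f_k(P_S)\,t^k(1-t)^{d-k}
  =\sum_{U\subseteq S}\big(t^{-|U|}c_U(t)-t^dc_U(1/t)\big).
\]
Write $c_U=z_{|U|}+\gamma_U$. In Appendix \ref{app} we verify the identity
\begin{equation}\label{eq:binom}
  \sum_{u=0}^s\binom su\big(t^{-u}z_u(t)-t^dz_u(1/t)\big)
  =\sum_{k=0}^{d-1}\mu_k(d,s)\,t^k(1-t)^{d-k}.
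\end{equation}
Subtracting it, we obtain
\begin{equation}\label{eq:Phi}
  \Phi_S(t)=\sum_{\emptyset\ne U\subseteq S}\ \sum_j\gamma_{U,j}\,(t^{j-|U|}-t^{d-j}),
\end{equation}
which is equivalent to \eqref{eq:mobius}.

By \eqref{eq:deg}, $j-s<d-j$ whenever $\gamma_{S,j}\ne0$. So if $j$ is the
smallest such index, the lowest term on the right of \eqref{eq:mobius} is
$\gamma_{S,j}t^{j-s}$. The left-hand side is a polynomial, and therefore
$j\ge s$. The polynomials $t^{j-s}-t^{d-j}$ in the stated range have distinct
lowest terms, so \eqref{eq:mobius} determines the $\gamma_{S,j}$. Finally,
$t^a=\sum_k\binom{d-a}{d-k}t^k(1-t)^{d-k}$ for $0\le a\le d$. Hence
\eqref{eq:Phi} is equivalent to \eqref{eq:main}.
\end{proof}

For example, let $d=3$ and $n_i=f_0(P_i)$. The only mixed $g$-numbers are
$\gamma_{\{i\},1}=n_i-4$ and $\gamma_{\{i,j\},2}=f_0(P_i+P_j)-n_i-n_j-2$.
Putting $f_0(P_i+P_j)=n_in_j$ in \eqref{eq:main} recovers the three-dimensional
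maxima of \cite{FW07,KKT12}.

\section{Non-negativity of the mixed \texorpdfstring{$g$}{g}-vectors}\label{sec:nonneg}

We use the following result of combinatorial intersection cohomology. The
modules are constructed in \cite{BBFK02,BL03}, and the count of their
generators rests on Karu's theorem \cite{Kar04}; see \cite{Bra06} for an
exposition. Linear forms have degree $1$.

\begin{quote}
Let $\sigma$ be a pointed cone. For a face $\tau$, let $A_\tau$ be the ring of
polynomial functions on the span of $\tau$. There are graded $A_\tau$-modules
$L_\tau$, with transitive, degree-preserving, $A_\tau$-linear restriction maps
$L_\tau\to L_{\tau'}$ for $\tau'\subseteq\tau$, such that:
\begin{enumerate}
\item[(i)] $L_\tau$ is free over $A_\tau$, with Hilbert series
$g_\tau(t)/(1-t)^{\dim\tau}$;
\item[(ii)] every family of elements $m_\tau\in L_\tau$ that is indexed by a
subfan and is compatible with the restrictions extends to a compatible family
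indexed by all faces of $\sigma$.
\end{enumerate}
\end{quote}

A \emph{system} is a collection of vector spaces $E_T$, $T\subseteq[r]$, with
transitive restriction maps $E_T\to E_{T'}$ for $T'\subseteq T$. We call it
\emph{flabby} if every compatible family $(m_T)$ indexed by a down-closed
collection of subsets extends to a compatible family indexed by all subsets.

Take $\sigma=\sigma_{[r]}$ and $L_T=L_{\sigma_T}$. Since
$\sigma_T\cap\sigma_{T'}=\sigma_{T\cap T'}$, property (ii) shows that $(L_T)$
is flabby. Let $\theta_1,\dots,\theta_r,x_1,\dots,x_d$ be the coordinates of
$\R^r\times\R^d$. If $T\ne\emptyset$, then $L_T$ is free over
$\R[\theta_i\ (i\in T),x_1,\dots,x_d]$, and the remaining $\theta_i$ act on it
as zero. All the variables act as zero on $L_\emptyset=\R$.

The next two lemmas adapt Stanley's argument for local $h$-vectors
\cite{Sta92} (see also \cite{LPS23}). What is different here is that the
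variables $x_1,\dots,x_d$ remain, and $L_\emptyset$ is not free over them. This
is the origin of the terms $z_s$ and $\mu_k$.

\begin{lemma}\label{lem:quot}
Let $(E_T)$ be a flabby system and let $i\in[r]$. Let $\theta$ be an
endomorphism of the system that is injective on $E_T$ if $i\in T$, and zero on
$E_T$ if $i\notin T$. Then $(E_T/\theta E_T)$ is flabby.
\end{lemma}

\begin{proof}
It suffices to lift a compatible family $(\bar m_T)$ on a down-closed
collection to a compatible family $(m_T)$ on the same collection. We proceed by
increasing $|T|$. If $i\notin T$, the lift is unique. Suppose that $i\in T$,
and let $m$ be any lift of $\bar m_T$. For $T'\subsetneq T$ with $i\notin T'$,
we have $m|_{T'}=m_{T'}$. For $T'\subsetneq T$ with $i\in T'$, we have
$m|_{T'}-m_{T'}=\theta n_{T'}$ for a unique $n_{T'}$. The $n_{T'}$ are
compatible, because $\theta$ is injective on these spaces. Together with their
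restrictions they form a compatible family on the down-closed collection
$\{T'\mid T'\cup\{i\}\subsetneq T\}$. So they are the restrictions of some
$n\in E_T$, and we take $m_T=m-\theta n$.
\end{proof}

\begin{lemma}\label{lem:exact}
Let $(E_T)$ be a flabby system, and let $K_S\subseteq E_S$ consist of the
elements that restrict to zero on all proper subsets of $S$. For $|S|=s\ge1$,
the complex
\[
  0\to K_S\to E_S\to\bigoplus_{T\subset S,\,|T|=s-1}E_T\to\cdots\to
  \bigoplus_{i\in S}E_{\{i\}}\to E_\emptyset\to0,
\]
whose maps are the restrictions with the usual simplicial signs, is exact.
\end{lemma}

\begin{proof}
Each element of a basis of $K_U$ extends to a compatible family that is zero on
all $T\not\supseteq U$. These extensions define maps
$\bigoplus_{U\subseteq T}K_U\to E_T$, under which the restrictions correspond
to the coordinate projections. The maps are injective: restrict to a minimal
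$U$ whose component is non-zero. They are also surjective. Indeed, given
$m\in E_T$, run through the subsets $U\subseteq T$ by increasing size, and at
each step subtract from $m$ the extension of $m|_U$, which at that point lies
in $K_U$.

The complex $E_S\to\dots\to E_\emptyset$ is therefore the direct sum, over
$U\subseteq S$, of $K_U$ tensored with the augmented chain complex of the
simplex on $S\setminus U$. That chain complex is exact unless $U=S$.
\end{proof}

\begin{theorem}\label{thm:glbt}
For any $d$-polytopes $P_1,\dots,P_r$ in $\R^d$, all coefficients of all the
polynomials $\gamma_S$ are non-negative. In particular, for simplicial
polytopes in general position, \eqref{eq:main} holds with $\gamma_{U,j}\ge0$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:quot} with $\theta_1,\dots,\theta_r$ in turn, starting
from $(L_T)$. At each step the injectivity hypothesis holds by freeness. We
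find that the system $E_T=L_T/(\theta_1,\dots,\theta_r)L_T$ is flabby.

Let $B=\R[x_1,\dots,x_d]$. For $T\ne\emptyset$, $E_T$ is a finitely generated
graded free $B$-module, whereas $E_\emptyset=\R=B/(x_1,\dots,x_d)$. In both
cases the Hilbert series is $g_T/(1-t)^d$. Let $|S|=s\ge1$. By Lemma
\ref{lem:exact}, $K_S$ has Hilbert series $c_S/(1-t)^d$.

The same lemma shows that the $s$ modules between $K_S$ and $E_\emptyset$ are
the first $s$ terms of a graded free resolution of $\R$ over $B$. Every such
resolution is the direct sum of the minimal one and of trivial complexes
$0\to B(-a)\xrightarrow{\ \cong\ }B(-a)\to0$; this is the graded form of
\cite[Theorem 20.2]{Eis95}. The minimal resolution is the Koszul complex, whose
$j$-th term is $B(-j)^{\binom dj}$. Consequently
\[
  K_S\cong Z_s\oplus(\text{a graded free $B$-module}),
\]
where $Z_s$ is the image of the $s$-th term of the Koszul complex. The terms
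with $j\ge s$ resolve $Z_s$, so its Hilbert series is $z_s/(1-t)^d$. Hence
$\gamma_{S,j}$ is the number of generators of degree $j$ of the free summand.
\end{proof}

\section{Tightness of lower bounds}\label{sec:tight}

Call a tuple $(F_i)_{i\in S}$ of faces of the $P_i$ \emph{compatible} if there
is a vector $y\ne0$, called a \emph{witness}, with $F_i\subseteq F_i(y)$ for
all $i\in S$. In general position, every proper face of $P_S$ is affinely the
product of its summands. So the compatible tuples correspond bijectively to the
proper faces of $P_S$.

\subsection{Simplices and stacked polytopes}

Our first family is modelled on the staircase triangulation of a product of two
simplices.

\begin{lemma}\label{lem:stair}
Let $v_0,\dots,v_d$ be the vertices of a $d$-simplex with $\sum_av_a=0$. The
simplices
\[
  P_i=\conv\{2^{ia}v_a\mid0\le a\le d\},\qquad1\le i\le r,
\]
are in general position, and $f_\kappa=\nu_k(d,r)$ whenever
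$|\kappa|=k\le d-1$.
\end{lemma}

\begin{proof}
Identify the faces of $P_i$ with subsets of $\{0,\dots,d\}$. As $y$ ranges over
$\R^d\setminus\{0\}$, the vector with entries $\xi_a=\ip y{v_a}$ ranges over
all non-zero vectors with sum zero. The face $F_i=F_i(y)$ consists of the
indices $a$ that maximize $2^{ia}\xi_a$, and these have $\xi_a>0$. If
$a\in F_i$ and $b\in F_{i+1}$, we multiply the inequalities
$2^{ia}\xi_a\ge2^{ib}\xi_b$ and $2^{(i+1)b}\xi_b\ge2^{(i+1)a}\xi_a$, and get
$a\le b$. Thus
\begin{equation}\label{eq:chain}
  \max F_i\le\min F_{i+1}\quad(1\le i<r),\qquad
  I:=F_1\cup\dots\cup F_r\ne\{0,\dots,d\}.
\end{equation}
The $v_a$ with $a\in I$ are linearly independent. The edges joining consecutive
elements of the sets $F_i$ involve distinct pairs of consecutive elements of
$I$. Their directions are therefore independent, which proves general position.

Conversely, let non-empty sets $F_i$ satisfy \eqref{eq:chain}. Define
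$\log_2\xi_a$ for $a\in I$ by giving it slope $-i$ between consecutive elements
of $F_i$, and slope $-i-\frac12$ between $\max F_i$ and $\min F_{i+1}$. Choose
the other $\xi_a$ negative, so that the sum is zero. Then $2^{ia}\xi_a$ is
maximal exactly on $F_i$.

It remains to count the solutions of \eqref{eq:chain} with $|F_i|=\kappa_i+1$.
Shifting $F_i$ by $i-1$ turns the solutions of the first condition into the
$(k+r)$-subsets of a set of size $d+r$. There are $\binom{d+r}{d-k}$ of them.
One with $I=\{0,\dots,d\}$ is determined by the differences
$\min F_{i+1}-\max F_i\in\{0,1\}$, which must add up to $d-k$. There are
$\binom{r-1}{d-k}$ of these.
\end{proof}

\begin{theorem}\label{thm:min}
For any $n_1,\dots,n_r\ge d+1$ there are stacked $d$-polytopes in general
position, with these numbers of vertices, that attain equality in
\eqref{eq:lbt} for all $k$. Consequently, the minimum of $f_k(P_1+\dots+P_r)$
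over simplicial $d$-polytopes in general position with $n_1,\dots,n_r$ vertices
is
\[
  \mu_k(d,r)+\Big[\binom dk-\binom1{d-k}\Big]\sum_{i=1}^r(n_i-d-1).
\]
For $k=0$ this is also the minimum over all $d$-polytopes in general position
with these numbers of vertices.
\end{theorem}

\begin{proof}
We start with the simplices of Lemma \ref{lem:stair} and add one vertex at a
time. Let $G$ be a facet of $P_i$, with outer unit normal $y_0$. By general
position, $F_l(y_0)$ is a vertex $w_l$ for every $l\ne i$. So $y_0$ has an open
neighbourhood $W$ in $\Sph$ on which $F_l(y)=w_l$ and $F_i(y)\subseteq G$. Add
to $P_i$ a point $p$ beyond $G$, very close to the barycentre of $G$. By
compactness, we may assume that $p$ lies in no face $F_i(y)$ with
$y\in\Sph\setminus W$.

Nothing changes outside $W$, and inside $W$ only the $i$-th summand contributes
faces of positive dimension. So general position is preserved. We lose the
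compatible tuple formed by $G$ and the $w_l$, and we gain one tuple for each
proper face that contains $p$. Hence $f_k(P)$ and $f_k(P_i)$ increase by the
same amount, and equality in \eqref{eq:lbt} persists.

Each step adds $\binom dk-\binom1{d-k}$ faces of dimension $k$. For simplicial
summands the stated value is a lower bound: in \eqref{eq:main}, keep only the
terms $\gamma_{\{i\},1}=n_i-d-1$ and use Theorem \ref{thm:glbt}. The last
assertion is the case $k=0$ of \eqref{eq:lbt}.
\end{proof}

\subsection{The extreme rays}

We now show that each mixed $g$-number can dominate all the others. Recall that
the \emph{free sum} of two polytopes, lying in complementary subspaces and
containing the origin in their relative interiors, is the convex hull of their
union. Its proper faces are joins of proper or empty faces of the two. In
particular it is simplicial if both are.

\begin{lemma}\label{lem:ray}
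Let $\emptyset\ne U\subseteq[r]$ and $|U|\le j\le(d+|U|-1)/2$, and put
$q=j-|U|+1$. For every $N\ge2$ there are simplicial $d$-polytopes in general
position for which $\gamma_{U,j}=N^j/q!+O(N^{j-1})$, while all other mixed
$g$-numbers are $O(N^{j-1})$. The implied constants depend only on $d$ and $r$.
\end{lemma}

\begin{proof}
We may assume that $U=[u]$. Put $d'=d-u+1$, so that $1\le q\le d'/2$. Write
$\R^d=\R^{d'}\times\R^{u-1}$, let $e$ be a unit vector in the first factor, and
let $e'_2,\dots,e'_u$ be the standard basis of the second.

\smallskip\noindent\emph{The first summand.}
By the theorem of Billera and Lee \cite{BL81}, there is a simplicial
$d'$-polytope $Q$ with $g_i=\binom{N+i-1}{i}$ for $i\le q$, and $g_i=0$ for
$i>q$. It has $O(N^q)$ faces, and by \eqref{eq:Phi} for a single polytope,
\begin{equation}\label{eq:Q}
  \sum_{k=0}^{d'-1}f_k(Q)\,t^k(1-t)^{d'-k}
  =\frac{N^q}{q!}\,(t^{q-1}-t^{d'-q})+O(N^{q-1}).
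\end{equation}
After a projective transformation, as in a Schlegel diagram, $Q$ has a facet
$G$ with outer normal $-e$, and all other vertices project along $e$ into the
relative interior of $G$. Call a proper face \emph{upper} if it is not
contained in $G$. If $y'\in\R^{d'}$ is non-zero and is maximized at a vertex
outside $G$, then $\ip{y'}e>0$. By compactness there is an $\eta>0$ such that
$\ip{y'}e\ge\eta|y'|$ for all such $y'$. Translate $Q$ so that $0$ is interior,
and let $P_1$ be the free sum of $Q$ and a simplex in $\R^{u-1}$. (If $u=1$,
then $P_1=Q$.)

\smallskip\noindent\emph{The other summands.}
Let $\delta>0$ be small, depending on $N$ and $P_1$. For $2\le i\le u$, let
$Q_i$ be the polygon with vertices
\[
  x\,e'_i+\delta\big(\tfrac12-x^2\big)e,\qquad x=-1,\ -1+\tfrac2N,\ \dots,\ 1 .
\]
These vertices form a chain with $N$ edges, $N-1$ inner vertices and two ends.
The polygon contains $0$ in its relative interior, and it contains
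$\delta e/4$. Let $P_i$ be the free sum of $Q_i$ and a $(d-2)$-simplex of
diameter $\delta^2$ in the orthogonal complement. It has $O(N)$ faces. For
$i>u$, let $P_i$ be a simplex, so elongated in the direction $e$ that one
vertex $w_i$ is the unique maximizer of every unit vector $y$ with
$\ip ye\ge\eta/2$.

\smallskip\noindent\emph{The compatible tuples.}
If $S\not\supseteq U$, there are only $O(N^{j-1})$ tuples of faces in all,
because $j=q+u-1$. Let $S\supseteq U$. Call a tuple \emph{regular} if $F_1$ is
an upper face of $Q$, if $F_i$ is an edge or an inner vertex of the chain for
$2\le i\le u$, and if $F_i=w_i$ for $i>u$. We claim that all but $O(N^{j-1})$
compatible tuples are regular.

There are $O(N^{j-1})$ tuples in which some $F_i$, $2\le i\le u$, is an end of
the chain. There are also $O(N^{j-1})$ tuples with $F_1\subseteq G$. Take any
other compatible tuple, with unit witness $y$. As $\delta\to0$, the two ends of
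the chain tend to $\pm e'_i$, and all other vertices of $P_i$ tend to interior
points of the segment between them. So $\ip y{e'_i}$ is as small as we wish for
$2\le i\le u$. It follows that $F_1(y)$ is a face of $Q$. It is an upper face,
and hence $\ip ye\ge\eta/2$. This forces $F_i=w_i$ for $i>u$. For
$2\le i\le u$, the maximum of $y$ on $Q_i$ is at least $\delta\eta/8$, which
exceeds $\delta^2$. As $\ip ye>0$, the face $F_i(y)$ lies on the chain. This
proves the claim.

Conversely, every regular tuple equals $(F_i(y))_{i\in S}$ for some $y$. To see
this, take a unit vector $y'\in\R^{d'}$ that selects $F_1$ in $Q$, and put
$y=y'+2\delta\ip{y'}e\sum_{i=2}^u\bar x_ie'_i$, where $\bar x_i$ is the value
of $x$ at the midpoint of $F_i$. The faces in a regular tuple have independent
directions, since an edge of the $i$-th chain has a non-zero $e'_i$-component.

\smallskip\noindent\emph{General position.}
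Perturb all vertices slightly, so that their coordinates become algebraically
independent. The summands keep their combinatorial types, because they are
simplicial. They are now in general position, because generic edge vectors
either are independent or span $\R^d$. By compactness, no new compatible tuples
appear. Regular tuples remain compatible: the conditions on $y$ consist of
independent linear equations and strict inequalities.

All but $O(1)$ proper faces of $Q$ are upper. Counting regular tuples and using
\eqref{eq:Q}, we get for $S\supseteq U$
\begin{align*}
  \Phi_S(t)&=\big((N-1)(1-t)+Nt\big)^{u-1}\sum_kf_k(Q)\,t^k(1-t)^{d'-k}+O(N^{j-1})\\
  &=\frac{N^j}{q!}\,(t^{j-u}-t^{d-j})+O(N^{j-1}).
\end{align*}
For $S\not\supseteq U$ we have $\Phi_S=O(N^{j-1})$. The lemma now follows from
\eqref{eq:mobius}.
\end{proof}

We can now state the Generalized Lower Bound Theorem in its final form.

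\begin{theorem}\label{thm:cone}
Fix $d\ge2$ and $r\ge1$. As $P_1,\dots,P_r$ range over all simplicial
$d$-polytopes in general position, the closed convex hull of the vectors
\[
  \big(\gamma_{U,j}\ \big|\ \emptyset\ne U\subseteq[r],\ |U|\le j\le(d+|U|-1)/2\big)
\]
is the non-negative orthant. Hence a linear inequality in the numbers
$f_k(P_S)$ holds for all such families if and only if it follows from
\eqref{eq:main} and the inequalities $\gamma_{U,j}\ge0$.
\end{theorem}

\begin{proof}
The hull lies in the orthant by Theorem \ref{thm:glbt}. It contains $0$, by
Lemma \ref{lem:stair} applied to all subfamilies, for which the same proof
works, or directly by \eqref{eq:Phi} for $S=[r]$ and Theorem \ref{thm:glbt}.
By Lemma \ref{lem:ray} it contains every coordinate ray.
\end{proof}

Projecting this cone gives the inequalities for the face numbers of $P$ alone.
Define $h_i$ by
\[
  \sum_ih_it^i=\sum_{k=0}^{d-1}\big(f_k(P)-\mu_k(d,r)\big)t^k(1-t)^{d-1-k}.
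\]

\begin{corollary}
Let $d\ge3$ and $D=d-2$. For sums of $r$ simplicial $d$-polytopes in general
position we have $h_{d-1}=0$, and a complete list of linear inequalities is:
\begin{enumerate}
\item[(i)] for $r=2$: \ $0\le h_D\le h_0\le h_{D-1}\le h_1\le\cdots$;
\item[(ii)] for $r\ge d-1$: \
$0\le h_D\le h_{D-1}\le\dots\le h_{\lceil D/2\rceil}$, and $h_i\ge h_{D-i}$ for
$i<D/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:Phi} and Theorem \ref{thm:cone}, the closed convex hull of the
vectors $(h_i)$ is the cone generated by the indicator vectors of the intervals
$[a,c]$ with $0\le a\le c$ and $D-r<a+c\le D$. For $r=2$ these intervals form
the chain $[0,D]\supset[0,D-1]\supset[1,D-1]\supset\cdots$, which gives (i).
For $r\ge d-1$, all of them satisfy (ii). Conversely, a vector satisfying (ii)
is a non-negative combination of the intervals $[a,D-a]$ and of the intervals
$[a,a]$ with $a<D/2$.
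\end{proof}

\section{Upper bounds in terms of the number of facets}\label{sec:facets}

Lemmas \ref{lem:types} and \ref{lem:nerve} also give an upper bound that is
valid for arbitrary summands in general position:
\begin{equation}\label{eq:ub}
  f_k(P)\le\mu_k(d,r)+\sum_{|\kappa|=k}\
  \sum_{\substack{S\subseteq[r]\\|S|\le d-1-k}}
  \Big[\prod_{i=1}^rb_{(\kappa+\one_S)_i}(P_i)-\binom d{k+|S|}\Big].
\end{equation}
For $d=3$ and $k=2$ we have $b_1(P_i)\le2m_i-5$ and $b_2(P_i)=m_i-1$, and
\eqref{eq:ub} yields exactly \eqref{eq:FHW}. We show that in all dimensions it
yields the right order of magnitude. We use two known facts.

\begin{enumerate}
\item[(a)] If polytopes $Q_n$ converge to a $d$-polytope $Q$ in $\R^d$, then
$f_k(Q)\le\liminf f_k(Q_n)$ \cite[Section 5.3]{Gru03}.
\item[(b)] For fixed $n\ge2$ and large $m$, there is an $n$-polytope with at
most $m$ facets that has a planar projection with $\Omega(m^{\half n})$ edges
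\cite{AZ99}.
\end{enumerate}

A face of a polytope in $\R^a\times\R$ is \emph{lower} if it is the face of
maximizers of a vector with negative last coordinate. Below, all implied
constants depend only on $d$.

\begin{lemma}\label{lem:shadow}
Let $1\le a\le\lceil d/2\rceil$ and $m\ge d+1$. There is a $d$-polytope with at
most $m$ facets that has a full-dimensional linear image in $\R^a\times\R$ with
$\Omega(m^{\half d})$ lower faces of each dimension $0,\dots,a$.
\end{lemma}

\begin{proof}
For bounded $m$ a simplex will do. Otherwise write $d=d_1+\dots+d_a$, where the
$d_l$ are positive and at most one of them is odd. By (b), there is a
$d_l$-polytope $R_l$ with at most $m/a$ facets, and a linear map $(x_l,w_l)$
to the plane, such that the image of $R_l$ has $\Omega(m^{\half{d_l}})$ lower
edges. If $d_l=1$, the image is a horizontal segment. Map
$R_1\times\dots\times R_a$ by $(x_1,\dots,x_a,w_1+\dots+w_a)$. The lower faces
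of the image lie over the cells of a rectangular grid in $\R^a$, with
$\Omega(m^{\half{d_l}})$ intervals in direction $l$. Finally,
$\sum_l\half{d_l}=\half d$.
\end{proof}

\begin{theorem}\label{thm:facets}
Let $d,r\ge2$, $0\le k\le d-1$ and $m_1,\dots,m_r\ge d+1$, and put
$\rho=\min(r,d-1)$. The maximum of $f_k(P_1+\dots+P_r)$, over all $d$-polytopes
$P_i$ with at most $m_i$ facets, is
\[
  \Theta\Big(\sum_{S\subseteq[r],\ |S|=\rho}\ \prod_{i\in S}m_i^{\half d}\Big),
\]
where the implied constants depend only on $d$.
\end{theorem}

\begin{proof}
By (a) and a generic linear perturbation, we may assume general position in the
upper bound. By the Upper Bound Theorem, $b_j(P_i)=O(m_i^{\half d})$. Every
vector $\kappa+\one_S$ in \eqref{eq:ub} is supported in some set of size
$\rho$, and each such set accounts for $O(1)$ terms. Moreover
$\mu_k(d,r)=O(r^{d-1})=O\big(\binom r\rho\big)$. This proves the upper bound.

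For the lower bound, let $Q_l\subset\R^{a_l}\times\R$ be full-dimensional
polytopes, where $\sum_la_l=d-1$. Place them in $\R^d$ so that they share the
last coordinate and no other. Their sum is $d$-dimensional, and its lower faces
are the sums of one lower face of each $Q_l$, with the dimensions adding up.
Singular linear maps are limits of invertible ones. So by (a) it suffices to
choose the $Q_l$ as linear images of the summands, or as sums of such images.

If $r\le d-1$, write $d-1=a_1+\dots+a_r$ with $1\le a_i\le\lceil d/2\rceil$,
and take the $Q_i$ from Lemma \ref{lem:shadow}. If $r\ge d$, divide the
summands into $d-1$ classes, and use Lemma \ref{lem:shadow} with $a=1$. Let
$Q_l$ be the sum of the polygons of the $l$-th class, rotated slightly so that
edges of different polygons are not parallel. We obtain $\Omega(\prod_lM_l)$
faces of each dimension, where $M_l$ is the sum of $m_i^{\half d}$ over the
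$l$-th class. For a uniformly random division, the expectation of $\prod_lM_l$
is $(d-1)!/(d-1)^{d-1}$ times the sum in the statement.
\end{proof}

\section{Summary and open problems}\label{sec:concl}

We have determined the minimum number of $k$-faces of the Minkowski sum of $r$
$d$-polytopes in general position, both in total and for each type of face. It
is attained by radially perturbed copies of one simplex, and stacking them
gives the minimum over simplicial summands with any numbers of vertices. For
simplicial summands, the closed convex hull of the face numbers of all subsums
is a simplicial cone, whose coordinates are the mixed $g$-numbers.

Several questions remain. Theorem \ref{thm:cone} describes the convex hull of
the possible face numbers, but not the set itself. A full $g$-theorem for
Minkowski sums would require the non-linear conditions on the $\gamma_{U,j}$,
which we do not know. We also do not have a geometric description of the
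families for which some of these numbers vanish.

Our proofs use in an essential way that every summand is $d$-dimensional. It
would be interesting to have tight lower bounds for summands of prescribed
smaller dimensions, interpolating between Theorem \ref{thm:lbt} and the bound
of \cite{Adi17}. Finally, Theorem \ref{thm:facets} leaves open the exact
maximum in terms of the numbers of facets, for $d\ge4$ and general $k$ and $r$.

\appendix
\section{Omitted proof of Section \ref{sec:cayley}}\label{app}

\begin{proof}[Proof of identity \eqref{eq:binom}]
Let $s\ge1$. For an integer $n\ge0$, let $\Psi_n$ be the coefficient of $x^d$
in
\[
  (1-tx)^{-s}\big(1+(1-t)x\big)^n=\sum_j\binom njx^j(1-tx)^{n-s-j}.
\]
Expanding the two sides gives
\[
  \Psi_n=\sum_{k=0}^d\binom{s-1+k}{k}\binom n{d-k}t^k(1-t)^{d-k}
  =\sum_{j=0}^d\binom nj\binom{n-s-j}{d-j}(-t)^{d-j}.
\]
By the first expression, the right-hand side of \eqref{eq:binom} is
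$\Psi_{d+s}-\Psi_{s-1}$, since the terms with $k=d$ cancel. By the second,
\[
  \Psi_{d+s}=\sum_{i=0}^d\binom{d+s}{d-i}(-t)^i,\qquad
  \Psi_{s-1}=\sum_{j=0}^d\binom{s-1}j\binom djt^{d-j}.
\]
On the other hand, Vandermonde's identity gives
\[
  \sum_u\binom sut^{-u}z_u(t)=\sum_{i=0}^d(-t)^i\sum_u\binom su\binom d{u+i}
  =\Psi_{d+s},
\]
and $\sum_{u\le j}(-1)^{j-u}\binom su=\binom{s-1}j$ gives
\[
  \sum_u\binom sut^dz_u(1/t)=\sum_{j=0}^d\binom dj\binom{s-1}jt^{d-j}
  =\Psi_{s-1}.\qedhere
\]
\end{proof}

\end{document}
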